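\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cov}{\texttt{cov}}
\newcommand{\non}{\texttt{non}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Nano}{\mathrm{Nano}}
\newcommand{\Pico}{\mathrm{Pico}}

\begin{document}

\baselineskip=17pt

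\title[Covering and uniformity of microscopic sets]{Covering and uniformity of the ideal of microscopic sets and of its generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To the microscopic sets, to their generalizations and to the null sets of Hausdorff measures on the line we attach an integer function $R$, called the rate. We show that the covering number and the uniformity of such a family depend only on the growth of the finite iterates of $d\mapsto dR(d)$. More precisely, we prove a system of inequalities in ZFC and then show that it is the only restriction. Every assignment of uncountable regular cardinals to the covering numbers which obeys it can be forced. Under GCH, so can every such assignment of cardinals of uncountable cofinality to the uniformities. Microscopic sets correspond exactly to the polynomial rates. We characterize their covering number and uniformity combinatorially, and we separate them from those of the nanoscopic sets and of the sets of Hausdorff dimension zero.
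\end{abstract}

\maketitle

\section{Introduction}

We write $\card(A)$ for the cardinality of a set $A$ and $|J|$ for the length of an interval $J\subset\mathbb{R}$. The symbol $\log$ stands for the binary logarithm and $g^{(k)}$ for the $k$-th iterate of a function $g$. ``Almost all'' means all but finitely many, and $\limsup_i U_i$ is the set of points lying in infinitely many $U_i$.

Our families of sets are closed under subsets, but they need not be ideals. For such a family $\cI$ of subsets of $X$, its \emph{covering number} and \emph{uniformity} are
\begin{align*}
\cov(\cI)&=\min\left\{\card(\mathcal{A}):\ \mathcal{A}\subset\cI\ \wedge\ \textstyle\bigcup\mathcal{A}=X\right\},\\
\non(\cI)&=\min\left\{\card(A):\ A\subset X\ \wedge\ A\notin\cI\right\},
\end{align*}
where $\min\emptyset=\infty$.

\begin{definition}[J. Appell, \cite{Appell}]
A set $M\subset\mathbb{R}$ is \emph{microscopic} if, whatever $\varepsilon>0$ is given, $M$ can be covered by intervals $J_n$, $n\in\omega$, with $|J_n|\leq\varepsilon^{n+1}$.
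\end{definition}

Microscopic sets form a $\sigma$-ideal $\cM$, which lies between the ideal $\mathcal{S}$ of strong measure zero sets and the ideal $\cN$ of Lebesgue null sets. Two of its four classical cardinal coefficients are known. A. Kwela \cite{Kwela} proved that its additivity is $\omega_1$. O. Zindulka, P. Nowakowski and C. Villanueva-Segovia \cite{ZNV} proved that its cofinality is $2^\omega$, and they estimated $\cov(\cM)$ and $\non(\cM)$ by means of Hausdorff measures. This paper is about the last two coefficients. We study them together with those of the following relatives of $\cM$.

\begin{itemize}
\item The families $\Nano$, $\Pico$ and $\cM_{\ln}$ arise when $\varepsilon^{n+1}$ is replaced with $\varepsilon^{2^n}$, $\varepsilon^{(n+1)!}$ and $\varepsilon^{\ln(n+2)}$, respectively (cf. \cite{CKMW} and \cite{Kwela}). The last one consists of the sets of Hausdorff dimension zero. The family $\cM'$ of \cite{Kwela} arises when the indices of nonempty $J_n$'s are required to form a set of asymptotic density zero.
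\item Let $s=(s_n)_{n\geq1}$ be a nonincreasing summable sequence of positive reals. The $\sigma$-ideal $\cD(s)$ of \emph{dominated sets} (cf. \cite{ZN}) consists of the sets which for every $k\geq 1$ can be covered by intervals $J_n$, $n\geq1$, with $|J_n|\leq s_{kn}$. Thus $\cM=\cD((2^{-n})_n)$.
\item By a \emph{gauge} we mean a continuous nondecreasing function $h$ with $h(0)=0$ such that $h(x)/x$ is nonincreasing and tends to $\infty$ as $x\to0^+$. The null sets of the corresponding Hausdorff measure on $\mathbb{R}$ form the $\sigma$-ideal $\cN(\cH^h)$.
\end{itemize}

Which of these families have the same coefficients, and what values can the coefficients take? The answer depends only on how fast the covers converge.

\begin{definition}
A \emph{rate} is a nondecreasing unbounded function $R\colon\omega\to\omega\setminus\{0,1\}$. For real $x\geq0$ we put $R(x)=R(\lfloor x\rfloor)$. A set $X\subset\mathbb{R}$ belongs to $\cN_R$ if there are intervals $J_n$, $n\geq 1$, with $X\subset\limsup_n J_n$ and
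$$\sum_{n>R(d)}|J_n|\leq 2^{-d}\quad\text{for almost all }d\in\omega.$$
Put $g_R(d)=dR(d)$. For rates $Q$ and $R$ we write
$$Q\preceq R\quad\Longleftrightarrow\quad\exists_{k\geq 1}\ \forall_{d\in\omega}\ \ g_Q(d)\leq g_R^{(k)}(d).$$
Two rates are \emph{equivalent} if each is $\preceq$ the other. A family $\cI$ \emph{has rate} $R$ if $\cN_{R_0}\subset\cI\subset\cN_{R_1}$ for some rates with $R_1\preceq R\preceq R_0$.
\end{definition}

Each of the families listed above has an explicit rate (cf. Section \ref{sec:examples}). Here are some examples. A formula such as $\log d$ denotes any rate which eventually agrees with its integer part.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l}
rate & iterates of $g_R$ & families\\ \hline
$\log d$ & $d(\log d)^k$ & $\Nano$, $\Pico$\\
$d$ & polynomials & $\cM$, $\cM'$, $\cN(\cH^h)$ for $h(x)=(\log\frac1x)^{-p}$, $p>0$\\
$2^d$ & finite towers & $\cM_{\ln}$, $\cN(\cH^h)$ for $h(x)=x\log\frac1x$\\
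 & & and for $h(x)=x^\alpha$, $0<\alpha<1$
\end{tabular}
\end{center}

Our first main result (cf. Theorem \ref{zfc}) says that in ZFC
\begin{equation}\label{eq:main}
Q\preceq\max(R_1,\ldots,R_n)\ \Longrightarrow\
\left\{\begin{array}{l}
\cov(\cN_Q)\geq\min_j\cov(\cN_{R_j}),\\[2pt]
\non(\cN_Q)\leq\max_j\non(\cN_{R_j}).
\end{array}\right.
\end{equation}
In particular, every family of rate $R$ has the same covering number and uniformity as $\cN_R$.

The other two main results show that \eqref{eq:main} is the only restriction, in the same sense in which Easton's theorem describes the continuum function. Let $\cR$ be any set of rates, possibly the set of all of them.
\begin{itemize}
\item Every assignment of uncountable regular cardinals to the numbers $\cov(\cN_R)$, $R\in\cR$, which respects \eqref{eq:main} is realized in a c.c.c. extension (cf. Theorem \ref{cov}).
\item Under GCH, every assignment of cardinals of uncountable cofinality to the numbers $\non(\cN_R)$, $R\in\cR$, which respects \eqref{eq:main} is realized in a cardinal preserving extension (cf. Theorem \ref{non}).
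\end{itemize}
These two statements concern different extensions. They imply that $Q\preceq R$ is the exact criterion for an inequality between two covering numbers, or between two uniformities, to hold in all forcing extensions (cf. Corollary \ref{criterion}).

For microscopic sets we obtain three conclusions. The numbers $\cov(\cM)$ and $\non(\cM)$ are the eventually different numbers of the space $\prod_n2^n$ (cf. Theorem \ref{ed}). A family of rate $R$ shares them in all extensions if and only if $d^{1/k}\leq R(d)\leq d^k$ for some $k$ and almost all $d$ (cf. Corollary \ref{poly}). Finally, each of the chains
\begin{gather}
\cov(\cN)<\cov(\cM_{\ln})<\cov(\cM)<\cov(\Nano)<\non(\mathrm{Meager}),\label{eq:chain1}\\
\non(\mathcal{S})<\non(\Nano)<\non(\cM)<\non(\cM_{\ln})<\non(\cN)\label{eq:chain2}
\end{gather}
is consistent (cf. Corollary \ref{chains}).

Let us compare this with earlier work. For the power gauges, S. Shelah and J. Stepr\={a}ns \cite{SS} separated the uniformity from $\non(\cN)$, and M. Elekes and J. Stepr\={a}ns \cite{ES} separated the covering number from $\cov(\cN)$. These gauges are compared with each other under $2^\omega=\omega_2$ in \cite{large}. Models with many different coefficients of Yorioka ideals, which are close to the ideals $\cD(s)$, are due to S. Kamo and N. Osuga \cite{KO} for covering numbers, to L. Klausner and D. Mej\'{i}a \cite{KM} for uniformities, and to M. Cardona, L. Klausner and D. Mej\'{i}a \cite{CKM} for continuum many of both at once. T. Goto \cite{Goto} transferred the first two constructions to Hausdorff measures. In those models the parameters are constructed, far apart from each other, to suit the forcing. Here they are arbitrary and given in advance, and the hypothesis under which they can be separated is shown to be necessary.

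Several of our tools have well-known sources. Lemma \ref{amplification} adapts L. Adleman's argument \cite{Adleman} from complexity theory: reduce the error until one choice works for all inputs. The treatment of even and odd blocks in Theorem \ref{control} follows T. Bartoszy\'{n}ski's decomposition of null sets \cite{Bartoszynski}. Theorem \ref{cov} uses a bounded version of A. Miller's eventually different forcing \cite{Miller}, as in \cite{KO}, and the preservation method of H. Judah and S. Shelah \cite{JS} and J. Brendle \cite{Brendle}. Theorem \ref{non} uses a countable support product in the style of \cite{GS} and \cite{KM}. What makes both forcing arguments match \eqref{eq:main} exactly is an estimate for a submeasure obtained from Harris' inequality (cf. Lemma \ref{key}).

Section \ref{sec:algorithm} contains the technical construction behind \eqref{eq:main}, and Section \ref{sec:zfc} contains the proof of \eqref{eq:main}. The submeasure is introduced in Section \ref{sec:submeasure} and applied to both forcing constructions in Section \ref{sec:forcing}. In Section \ref{sec:examples} we compute rates and return to microscopic sets.

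\section{Amplification algorithm}
\label{sec:algorithm}

Let $R$ be a rate and $g=g_R$. Since $g^{(j)}(d)\geq2^jd$, constant factors can always be absorbed into additional iterations of $g$. For $d\geq1$ put
$$R^{[k]}(d)=\frac{g^{(k)}(d)}{d}=\prod_{j<k}R\left(g^{(j)}(d)\right).$$
This quantity is nondecreasing in $d$ and in $k$, it is at least $2^k$, and
\begin{equation}\label{eq:iter}
R^{[j+k]}(d)\geq R^{[j]}(d)\cdot R^{[k]}(2^jd).
\end{equation}
Thus $Q\preceq R$ if and only if $Q(d)\leq R^{[k]}(d)$ for some $k$ and all (equivalently, almost all) $d\geq1$. If $Q\leq R^{[k]}$, then $Q^{[j]}\leq R^{[jk]}$, so $\preceq$ is transitive. By \eqref{eq:iter},
\begin{equation}\label{eq:robust}
\text{if }Q(d)\leq R(cd)^c\text{ for some }c\text{ and almost all }d,\text{ then }Q\preceq R.
\end{equation}

We begin by dividing a cover into finite groups.

\begin{lemma}\label{levels}
Let $R$ be a rate and let $\varphi\colon\omega\to\omega$ satisfy $\varphi(d)\geq2d$. Put $D_0=1$, let $D_{i+1}$ be the least $d\geq\varphi(D_i)$ with $R(d)\geq2R(D_i)$, and put $n_i=R(D_{i+1}-1)$. Then
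$$D_i\geq2^i,\qquad R(D_i)\geq2^i,\qquad n_i\leq2R(\varphi(D_i)).$$
Moreover, every $X\in\cN_R$ is contained in a set $\limsup_iU_i$, where $U_i$ is a union of at most $n_i$ intervals of total length at most $2^{1-D_i}$.
\end{lemma}

\begin{proof}
The first two inequalities are clear. For the third one, note that either $D_{i+1}=\varphi(D_i)$ or $R(D_{i+1}-1)<2R(D_i)$. If $(J_n)$ witnesses $X\in\cN_R$, take $U_i=\bigcup\{J_n:n_{i-1}<n\leq n_i\}$ for large $i$ and $U_i=\emptyset$ for the remaining $i$.
\end{proof}

\begin{definition}
An \emph{$R$-scheme} is a sequence $\sigma=(e_i,r_i)_{i\in\omega}$ of pairs of positive integers such that $(e_i)$ is strictly increasing and
$$r_0+\ldots+r_i\leq R(e_i/2)\quad\text{for all }i.$$
Put $Z^\sigma_i=\{0,\ldots,r_i2^{e_i}-1\}$ and $Z^\sigma=\prod_iZ^\sigma_i$. A \emph{$\sigma$-slalom} is a sequence $S$ with $S(i)\subset Z_i^\sigma$ and $\card(S(i))\leq r_i$. Let
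$$[S]=\{z\in Z^\sigma:z(i)\in S(i)\text{ for infinitely many }i\},$$
and let $\cI_\sigma$ consist of all subsets of the sets $[S]$.
\end{definition}

Every countable subset of $Z^\sigma$ is in $\cI_\sigma$, so $\non(\cI_\sigma)\geq\omega_1$.

\begin{lemma}\label{scheme}
If $\sigma$ is an $R$-scheme, then $\cov(\cN_R)\leq\cov(\cI_\sigma)$ and $\non(\cI_\sigma)\leq\non(\cN_R)$.
\end{lemma}

\begin{proof}
Divide $[-e_i,e_i)$ into equal half-open intervals numbered by $Z_i^\sigma$. For $x\in\mathbb{R}$ let $f(x)(i)$ be the number of the interval containing $x$, or $0$ if there is none. It suffices to show that $f^{-1}([S])\in\cN_R$ for every $\sigma$-slalom $S$.

List the intervals whose numbers are in $S(0)$, then those whose numbers are in $S(1)$, and so on. Every point of $f^{-1}([S])$ lies in infinitely many of them. The indices $i$ with $e_i\leq2d$ contribute at most $R(d)$ intervals. The other intervals have total length at most $\sum_{e>2d}2e2^{-e}$, which is below $2^{-d}$ for large $d$.
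\end{proof}

\begin{definition}
Schemes $\sigma_1,\ldots,\sigma_k$ \emph{control} a family $\cI$ if
$$\cov(\cI)\geq\min_j\cov(\cI_{\sigma_j})\quad\text{and}\quad\non(\cI)\leq\max_j\non(\cI_{\sigma_j}).$$
\end{definition}

\begin{lemma}\label{fubini}
Let $\cI,\cJ,\cK$ be families of subsets of $X,Y,W$, respectively, and let $E\colon X\times Y\to W$. Suppose that for every $K\in\cK$ there is $I\in\cI$ such that $\{y:E(x,y)\in K\}\in\cJ$ for all $x\notin I$. Then any schemes which control both $\cI$ and $\cJ$ also control $\cK$.
\end{lemma}

\begin{proof}
Given fewer than $\min(\cov(\cI),\cov(\cJ))$ members of $\cK$, choose $x$ outside all the corresponding sets $I$, and then $y$ outside all the corresponding sections. The point $E(x,y)$ is not covered. Next, if $A\notin\cI$ and $B\notin\cJ$, then $E[A\times B]\notin\cK$. Hence $\non(\cK)\leq\non(\cI)\cdot\non(\cJ)$.
\end{proof}

The next lemma is the source of all our ZFC inequalities. In its proof the measure of the sets to be avoided is repeatedly reduced, while their number stays the same.

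\begin{lemma}[Amplification Algorithm]\label{amplification}
Let $R$ be a rate and $k\geq1$. Let $(d_i)_{i\in\omega}$ be positive integers such that
\begin{equation}\label{eq:sparse}
d_{i+1}\geq2d_i\quad\text{and}\quad(i+1)^2\leq R(d_i/8)
\end{equation}
for almost all $i$. Let $W_i$ be finite probability spaces. Suppose that $\cT_i$ is a nonempty family of subsets of $W_i$, each of measure at most $2^{-d_i}$, and that
$$\log\card(\cT_i)\leq g_R^{(k)}(d_i).$$
Let $\cK$ consist of all subsets of the sets
$$\Big\{w\in\prod_iW_i:w(i)\in T_i\text{ for infinitely many }i\Big\},\quad\text{where }T_i\in\cT_i.$$
Then $\cK$ is controlled by finitely many $R$-schemes, which depend only on $R$, $k$ and $(d_i)$.
\end{lemma}

\begin{proof}
Put $\gamma(d)=\lfloor d/2\rfloor\cdot\lfloor\sqrt{R(d/8)}\rfloor$. For large $d$ we have
\begin{equation}\label{eq:gamma}
\gamma(d)\geq d\cdot R(d/8)^{1/3}\geq8d.
\end{equation}
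Deleting finitely many coordinates changes neither $\cov(\cK)$ nor $\non(\cK)$. So we may assume that \eqref{eq:sparse} holds for all $i$, that $d_0\geq8$, and that \eqref{eq:gamma} holds for all $d\geq d_0$. For such $d$ we get $\gamma^{(4)}(d)\geq8dR(d)>g_R(d)$. Therefore
\begin{equation}\label{eq:end}
\gamma^{(4k)}(d_i)>g_R^{(k)}(d_i)\quad\text{for all }i.
\end{equation}

\textbf{One round of amplification.}

Put $e_i=\lfloor d_i/4\rfloor$ and $r_i=\lfloor\sqrt{R(d_i/8)}\rfloor$. Then $\sigma=(e_i,r_i)_i$ is an $R$-scheme, because
$$r_0+\ldots+r_i\leq(i+1)r_i\leq R(d_i/8)=R(e_i/2).$$
Let $W_i'$ be the space of all functions $u\colon Z_i^\sigma\to W_i$ with the product measure. For $T\in\cT_i$ put
$$T'=\{u\in W_i':\card(u^{-1}(T))>r_i\}.$$
The measure of $T'$ is at most
$$\binom{r_i2^{e_i}}{r_i}2^{-d_ir_i}\leq2^{(e_i+2-d_i)r_i}\leq2^{-d_ir_i/2}\leq2^{-\gamma(d_i)}.$$
Let $\cT_i'=\{T':T\in\cT_i\}$, and let $\cK'$ be the corresponding family of subsets of $\prod_iW_i'$.

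Define $E\colon\prod_iW_i'\times Z^\sigma\to\prod_iW_i$ by $E(x,z)(i)=x(i)(z(i))$. Fix $T_i\in\cT_i$ and suppose that $x(i)\notin T_i'$ for almost all $i$. Then the sets $x(i)^{-1}(T_i)$ agree, for almost all $i$, with a $\sigma$-slalom $S$. If $E(x,z)(i)\in T_i$ for infinitely many $i$, then $z\in[S]$. By Lemma \ref{fubini}, any schemes which control $\cK'$, together with $\sigma$, control $\cK$.

\textbf{Repetition.}

The sequence $(\gamma(d_i))_i$ again satisfies \eqref{eq:sparse} for all $i$, and $\gamma(d_0)\geq d_0$. So the round can be repeated. After $4k$ rounds the $i$-th family still has at most $2^{g_R^{(k)}(d_i)}$ members, and each of them has measure at most $2^{-\gamma^{(4k)}(d_i)}$. By \eqref{eq:end} they do not cover the $i$-th space. Hence some point belongs to no member of the last family obtained from $\cK$. That family has $\cov=\infty$ and $\non=1$, so it is controlled by any scheme.
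\end{proof}

\section{Inequalities provable in ZFC}
\label{sec:zfc}

\begin{thm}\label{control}
If $Q\preceq R$, then $\cN_Q$ is controlled by finitely many $R$-schemes. They are defined explicitly from $Q$ and $R$, so the same schemes work in every forcing extension.
\end{thm}

\begin{proof}
We cut the binary expansion of a real into blocks, and then apply the Amplification Algorithm separately to the even and to the odd blocks.

Write $g=g_R$ and fix $k\geq 1$ with $Q\leq R^{[k]}$. Apply Lemma \ref{levels} to $Q$ and $\varphi=4g_Q$ to get $D_i$ and $n_i$. Then $D_{i+1}\geq8D_i$ and
$$n_i\leq2Q(4g_Q(D_i))\leq Q^{[4]}(D_i)\leq R^{[4k]}(D_i).$$
Put $m_i=D_i+\lceil\log n_i\rceil$ and $l=8k+2$. Since $m_i\leq D_in_i$, we have
\begin{equation}\label{eq:m1}
4m_in_i\leq4D_in_i^2\leq g^{(l)}(D_i)
\end{equation}
and, for $i\geq2$,
\begin{equation}\label{eq:m2}
m_{i-2}\leq D_{i-2}n_{i-2}\leq g_Q(D_{i-1})\leq D_i/4.
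\end{equation}

\textbf{Step 1. The blocks.}

Let $B_i=2^{[m_{i-1},m_i)}$, where $m_{-1}=0$. All finite sets below carry the uniform probability measure. For $w=(w_i)\in\prod_iB_i$ let $\pi(w)\in[0,1]$ be the real with binary digits $w_0w_1\ldots$. For $i\geq2$ let $\cV_i$ consist of those sets $V\subset B_{i-1}\times B_i$ of measure at most $2^{-D_i/2}$ which are projections of unions of at most $n_i$ lexicographic intervals of $B_0\times\ldots\times B_i$. Then $\card(\cV_i)\leq2^{2m_in_i}$.

We claim that for every $X\in\cN_Q$ there are $V_i\in\cV_i$ such that
\begin{equation}\label{eq:V}
\pi(w)\in X\ \Longrightarrow\ (w_{i-1},w_i)\in V_i\text{ for infinitely many }i.
\end{equation}
Take the sets $U_i$ from Lemma \ref{levels}. Consider the binary strings of length $m_i$ whose closed dyadic intervals meet $U_i$. They form a union of at most $n_i$ lexicographic intervals, of measure at most
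$$2^{1-D_i}+2n_i2^{-m_i}\leq2^{2-D_i}.$$
Let $V_i$ be the projection of this set. By \eqref{eq:m2} its measure is at most $2^{m_{i-2}+2-D_i}\leq2^{-D_i/2}$. This proves the claim.

\textbf{Step 2. The families $\cT_j$.}

A set $V\in\cV_i$ lies in the product of an even and an odd block. Call a point of the even block \emph{heavy} for $V$ if the section of $V$ at this point has measure greater than $2^{-D_i/4}$. The sets \emph{derived from} $V$ are the set of heavy points, which lies in the even block, and the sections at the other points, which lie in the odd block. By Markov's inequality, all of them have measure at most $2^{-D_i/4}$. Each of the two blocks contains at most $2^{3m_in_i}$ sets derived from members of $\cV_i$.

For $j\geq2$ let $\cT_j$ consist of all unions of two subsets of $B_j$, the first derived from a member of $\cV_j$ and the second from a member of $\cV_{j+1}$. Put $d_j=\lfloor D_j/8\rfloor$. The members of $\cT_j$ have measure at most $2^{1-D_j/4}\leq2^{-d_j}$.

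Now we count them. If $D_{j+1}>4m_j$, then the second set has measure less than $2^{-m_j}$, so it is empty. Otherwise \eqref{eq:m1} gives $D_{j+1}\leq g^{(l)}(D_j)$, and hence $3m_{j+1}n_{j+1}\leq g^{(2l)}(D_j)$. Since $D_j\leq16d_j$, in both cases
$$\log\card(\cT_j)\leq2g^{(2l)}(D_j)\leq g^{(2l+5)}(d_j).$$

\textbf{Step 3. Condition \eqref{eq:sparse}.}

Clearly $d_{j+1}\geq2d_j$. Fix $j$ and put $t=R(d_j/8)=R(D_j/64)$ and $u=\lceil k\log t\rceil+6$. If $j\geq u$, then $t^kD_{j-u}\leq D_j/64$. By induction on $p\leq k$ we get $g^{(p)}(D_{j-u})\leq t^pD_{j-u}$. Therefore
$$2^{j-u}\leq Q(D_{j-u})\leq R^{[k]}(D_{j-u})\leq t^k.$$
So in any case $j\leq2k\log t+7$. As $t\to\infty$ with $j$, we have $(j+1)^2\leq R(d_j/8)$ for almost all $j$.

\textbf{Step 4. Conclusion.}

The first two blocks play no role, and we fill them with zeros. By Lemma \ref{amplification}, finitely many $R$-schemes control both the family $\cI$ given by the $\cT_j$'s for even $j$ and the family $\cJ$ given by the $\cT_j$'s for odd $j$. For a sequence $x$ of even blocks and a sequence $y$ of odd blocks put $E(x,y)=\pi(w)$, where $w$ interlaces $x$ and $y$.

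Let $X\in\cN_Q$ and take $V_i$ as in \eqref{eq:V}. The set $I$ of all $x$ such that $x_j$ is heavy for $V_j$ or for $V_{j+1}$ for infinitely many even $j$ belongs to $\cI$. Let $x\notin I$. For odd $j$ let $T_j$ be the union of the section of $V_j$ at $x_{j-1}$ and the section of $V_{j+1}$ at $x_{j+1}$. Then $T_j\in\cT_j$ for almost all odd $j$. By \eqref{eq:V}, if $E(x,y)\in X$, then $y_j\in T_j$ for infinitely many odd $j$. Thus $\{y:E(x,y)\in X\}\in\cJ$, and Lemma \ref{fubini} completes the proof.
\end{proof}

\begin{thm}\label{zfc}
If $Q\preceq\max(R_1,\ldots,R_n)$, then
$$\cov(\cN_Q)\geq\min_j\cov(\cN_{R_j})\quad\text{and}\quad\non(\cN_Q)\leq\max_j\non(\cN_{R_j}).$$
In particular, if a family $\cI$ has rate $R$, then $\cov(\cI)=\cov(\cN_R)$ and $\non(\cI)=\non(\cN_R)$.
\end{thm}

\begin{proof}
Put $R=\max(R_1,\ldots,R_n)$ and let $\sigma=(e_i,r_i)_i$ be an $R$-scheme. Divide $\sigma$ into $n$ subsequences so that $R(e_i/2)=R_j(e_i/2)$ along the $j$-th one. Finite subsequences can be ignored, and if the $j$-th one is infinite, then it is an $R_j$-scheme. These schemes control $\cI_\sigma$, by repeated use of Lemma \ref{fubini} with $E$ merging the coordinates. Now the inequalities follow from Theorem \ref{control} and Lemma \ref{scheme}.

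If $\cN_{R_0}\subset\cI\subset\cN_{R_1}$ and $R_1\preceq R\preceq R_0$, then
$$\cov(\cN_R)\leq\cov(\cN_{R_1})\leq\cov(\cI)\leq\cov(\cN_{R_0})\leq\cov(\cN_R).$$
For $\non$ all these inequalities are reversed.
\end{proof}

\section{A submeasure on slaloms}
\label{sec:submeasure}

Let $W$ be a finite set and $p\in(0,1)$. Let $\mathbf{a}$ be the random subset of $W$ which contains each point independently with probability $p$. For a family $C$ of proper subsets of $W$ put
$$A(C)=\{a\subset W:a\not\subset c\text{ for all }c\in C\},\qquad\nu(C)=-\log\Pr(\mathbf{a}\in A(C)).$$
The function $\nu$ is finite and monotone, and $\nu(\emptyset)=0$. Harris' inequality \cite{Harris} states that
$$\Pr(\mathbf{a}\in A\cap A')\geq\Pr(\mathbf{a}\in A)\Pr(\mathbf{a}\in A')$$
for any two families $A,A'$ closed under supersets in $W$. Since $A(C\cup C')=A(C)\cap A(C')$, we get
$$\nu(C\cup C')\leq\nu(C)+\nu(C').$$

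The following estimate says that avoiding the slaloms of an $R$-scheme costs essentially one application of $g_R$.

\begin{lemma}\label{key}
Let $\sigma=(e_i,r_i)_i$ be an $R$-scheme, let $1\leq k\leq\delta$ be integers, and let $I\subset\omega$ be a finite set with $2^{e_i}\geq4k$ for all $i\in I$. Let $C$ be a family of proper subsets of $W$. Suppose that for $c\in C$ and $i\in I$ we are given $T^c(i)\subset Z_i^\sigma$ with $\card(T^c(i))\leq kr_i$. For $z\in\prod_{i\in I}Z_i^\sigma$ put
$$C_z=\{c\in C:z(i)\notin T^c(i)\text{ for all }i\in I\}.$$
If $\nu(C_z)\leq\delta$ for all $z$, then $\nu(C)\leq6k\cdot g_R(\delta)$.
\end{lemma}

\begin{proof}
Call $i\in I$ \emph{low} if $e_i\leq2\delta+1$, and \emph{high} otherwise. Then
$$\sum_{i\in I}k2^{-e_i}\leq\frac12,\qquad\sum_{i\text{ high}}k2^{-e_i}\leq2^{-\delta-1},\qquad\sum_{i\text{ low}}r_i\leq R(\delta).$$
For $u\in\prod_{i\text{ low}}Z_i^\sigma$ let $C^u=\{c\in C:u(i)\notin T^c(i)\text{ for all low }i\}$.

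\textbf{Step 1. High indices.}

We show that $\nu(C^u)\leq\delta+1$. Choose $v\in\prod_{i\text{ high}}Z_i^\sigma$ uniformly at random, independently of $\mathbf{a}$. If $a\notin A(C^u)$, then $a\subset c$ for some $c\in C^u$. With probability at least $1-2^{-\delta-1}$ this $c$ is in $C_{u\cup v}$, and then $a\notin A(C_{u\cup v})$. Hence
$$2^{-\delta}\leq\Pr(\mathbf{a}\in A(C_{u\cup v}))\leq\Pr(\mathbf{a}\in A(C^u))+2^{-\delta-1},$$
as required.

\textbf{Step 2. Low indices.}

Put $K=2kR(\delta)+1$. For $t<K$ and low $i$ let $u_t(i)$ be the residue of $t$ modulo $r_i2^{e_i}$. Fix $c\in C$. The number of $t<K$ such that $c\notin C^{u_t}$ is at most
$$\sum_{i\text{ low}}kr_i\left(\frac{K}{r_i2^{e_i}}+1\right)\leq\frac K2+kR(\delta)<K.$$
So $C=\bigcup_{t<K}C^{u_t}$. By subadditivity, $\nu(C)\leq K(\delta+1)\leq6k\delta R(\delta)$.
\end{proof}

Now we fix one scheme for each rate $Q$. Put $D_0=1$ and let $D_{n+1}$ be the least $d$ with $Q(d)\geq2Q(D_n)$. Define
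$$f_n=2D_n,\qquad t_n=\lfloor Q(D_n)/2\rfloor,\qquad\tau_Q=(f_n,t_n)_{n\in\omega}.$$
Then $t_0+\ldots+t_n\leq Q(D_n)$, so $\tau_Q$ is a $Q$-scheme. Let $\cC_n$ be the family of all subsets of $Z_n^{\tau_Q}$ with at most $t_n$ elements. Thus $\prod_n\cC_n$ is the set of all $\tau_Q$-slaloms. Let $\nu_n$ be the submeasure defined above for $W=Z_n^{\tau_Q}$ and $p=2^{-2f_n-2}$. The rate to which $f_n,t_n,\cC_n,\nu_n$ refer will be clear from the context.

\begin{lemma}\label{target}
For every rate $Q$ the following hold.
\begin{enumerate}[\rm(a)]
\item $\nu_n(\{c\in\cC_n:w\notin c\})\leq4f_n$ for every $w\in Z_n^{\tau_Q}$.
\item $\nu_n(\cC_n)\geq f_nt_n$, and $t_n\to\infty$.
\item If $Q\not\preceq R$, then for every $k$ there are infinitely many $n$ such that $g_R^{(k)}(f_n)<\nu_n(\cC_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $w\in\mathbf{a}$, then $\mathbf{a}$ is contained in no member of this family. This happens with probability $2^{-2f_n-2}\geq2^{-4f_n}$.

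(b) Clearly $t_n\to\infty$, and
$$\Pr(\card(\mathbf{a})>t_n)\leq\binom{t_n2^{f_n}}{t_n}p^{t_n}\leq(2^{f_n+2}p)^{t_n}=2^{-f_nt_n}.$$

(c) Suppose that the conclusion fails for some $k$. By (b), $t_n\leq R^{[k]}(2D_n)$ for almost all $n$. For such $n$ and $D_n\leq d<D_{n+1}$ we get, by \eqref{eq:iter},
$$Q(d)<2Q(D_n)\leq6t_n\leq6R^{[k]}(2d)\leq R^{[k+3]}(d).$$
Hence $Q\preceq R$.
\end{proof}

\section{Possible values of covering and uniformity}
\label{sec:forcing}

We now show that Theorem \ref{zfc} cannot be improved.

\begin{thm}\label{cov}
Let $\cR$ be a set of rates and let $\kappa$ be a function from $\cR$ to uncountable regular cardinals. Assume that
$$Q\preceq\max(R_1,\ldots,R_n)\ \Longrightarrow\ \kappa(Q)\geq\min_j\kappa(R_j)$$
for all $Q,R_1,\ldots,R_n\in\cR$. Then some c.c.c. forcing makes $\cov(\cN_R)=\kappa(R)$ for all $R\in\cR$.
\end{thm}

\begin{proof}
At first we describe the iterands and the iteration, which gives the lower bounds. Then we prove the upper bounds by a preservation argument.

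\textbf{Step 1. The iterands.}

Let $\sigma=(e_i,r_i)_i$ be an $R$-scheme and let $F$ be any set of $\sigma$-slaloms. A condition in $\mathbb{E}(\sigma,F)$ is a pair $(s,H)$, where $s\in\prod_{i<m}Z_i^\sigma$ for some $m=\mathrm{lh}(s)$, the set $H\subset F$ is finite, and $2^{e_m}\geq4(\card(H)+1)$. We put $(s',H')\leq(s,H)$ if $s\subset s'$, $H\subset H'$, and $s'(i)\notin S(i)$ whenever $S\in H$ and $\mathrm{lh}(s)\leq i<\mathrm{lh}(s')$.

The stem $s$ can always be prolonged. The conditions with $2^{e_m}\geq8(\card(H)+1)$ are therefore dense, and two of them with the same stem are compatible. So $\mathbb{E}(\sigma,F)$ is c.c.c. It has cardinality at most $\card(F)+\omega$, and it adds a point of $Z^\sigma\setminus\bigcup_{S\in F}[S]$.

For $k\geq1$ and $s$ with $2^{e_{\mathrm{lh}(s)}}\geq4k$, let $\mathbb{E}_{s,k}$ be the set of conditions $(s,H)$ with $\card(H)\leq k$. These countably many sets cover $\mathbb{E}(\sigma,F)$. Let $\nu$ be one of the submeasures of Section \ref{sec:submeasure} and let $\delta\geq k$ be an integer. We claim that if $\nu(\dot X)\leq\delta$ is forced, then
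\begin{equation}\label{eq:good}
\nu\left(\{c:\text{some }q\in\mathbb{E}_{s,k}\text{ forces }c\in\dot X\}\right)\leq6k\cdot g_R(\delta).
\end{equation}

Denote this finite family by $C$. For $c\in C$ pick $(s,H_c)\in\mathbb{E}_{s,k}$ forcing $c\in\dot X$, and put $H=\bigcup_{c\in C}H_c$. Choose $m>\mathrm{lh}(s)$ with $2^{e_m}\geq4(\card(H)+1)$. Let $I=[\mathrm{lh}(s),m)$ and $T^c(i)=\bigcup_{S\in H_c}S(i)$. For every $z\in\prod_{i\in I}Z_i^\sigma$, the condition $(s\cup z,H)$ extends $(s,H_c)$ for all $c\in C_z$. So it forces $C_z\subset\dot X$, and hence $\nu(C_z)\leq\delta$. Lemma \ref{key} gives \eqref{eq:good}.

\textbf{Step 2. The iteration and the lower bounds.}

Put $\theta=\sup_{R\in\cR}\kappa(R)$ and $\chi=(2^\theta)^+$, so that $\chi$ is regular and $\chi^\theta=\chi$. We use a finite support iteration $(\mathbb{P}_\xi)_{\xi\leq\chi}$. Its first step adds, for every $Q\in\cR$, Cohen reals $c^Q_\alpha\in\prod_n\cC_n$ for $\alpha<\kappa(Q)$. Each later iterand has the form $\mathbb{E}(\sigma,F)$. Here $\sigma$ is a ground model $R$-scheme for some $R\in\cR$, and $F$ is a set of fewer than $\kappa(R)$ slaloms from the current model.

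By the usual bookkeeping we arrange that every such triple $(R,\sigma,F)$ of the final model is treated at some stage. Then $\cov(\cI_\sigma)\geq\kappa(R)$ for all ground model $R$-schemes $\sigma$. Theorem \ref{control} gives $\cov(\cN_R)\geq\kappa(R)$.

\textbf{Step 3. The property to be preserved.}

Fix $Q\in\cR$ and write $\kappa=\kappa(Q)$ and $c_\alpha=c_\alpha^Q$. In the ground model, let $\Delta$ be the smallest set of sequences which contains $(4f_n)_n$ and is closed under the operations
$$(\delta_n)_n\mapsto(6k\cdot g_R(k\delta_n))_n,\quad\text{where }k\geq1,\ R\in\cR\text{ and }\kappa(R)>\kappa.$$
Every $\delta\in\Delta$ satisfies
\begin{equation}\label{eq:Delta}
\delta_n<\nu_n(\cC_n)\quad\text{for infinitely many }n.
\end{equation}
For $(4f_n)_n$ this follows from Lemma \ref{target}(b). Any other $\delta\in\Delta$ is bounded by $(g_R^{(l)}(f_n))_n$ for some $l$, where $R=\max(R_1,\ldots,R_p)$ and $\kappa(R_j)>\kappa$ for all $j$. Then $Q\not\preceq R$ by our assumption, so Lemma \ref{target}(c) applies.

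We will show that the following holds in the extension by each $\mathbb{P}_\xi$, $1\leq\xi\leq\chi$.

\begin{itemize}
\item[$(\star)$] If $\delta\in\Delta$, $X_n\subset\cC_n$ and $\nu_n(X_n)\leq\delta_n$ for all $n$, then fewer than $\kappa$ ordinals $\alpha$ satisfy $c_\alpha(n)\in X_n$ for almost all $n$.
\end{itemize}

This suffices. Indeed, for $w\in Z^{\tau_Q}$ in the final model put $X_n=\{c\in\cC_n:w(n)\notin c\}$. By Lemma \ref{target}(a) and $(\star)$, we have $w\in[c_\alpha]$ for some $\alpha<\kappa$. So $\cov(\cI_{\tau_Q})\leq\kappa$, and $\cov(\cN_Q)\leq\kappa$ by Lemma \ref{scheme}.

\textbf{Step 4. Proof of $(\star)$.}

We argue by induction on $\xi$. For $\xi=1$, the sequence $(X_n)$ depends on countably many of the Cohen reals. Every other $c_\alpha$ is generic over it, so $c_\alpha(n)\notin X_n$ for infinitely many $n$ by \eqref{eq:Delta}. No new reals appear at stages of uncountable cofinality.

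Suppose that $(\star)$ fails for the first time at one of the remaining stages. Fix $\delta\in\Delta$ and a name $(\dot X_n)_n$ for a counterexample, chosen so that every condition forces $\nu_n(\dot X_n)\leq\delta_n$ for all $n$. Denote by $\Phi(\alpha,m)$ the statement ``$c_\alpha(n)\in\dot X_n$ for all $n\geq m$''.

We will use the following observation. In an earlier model of the iteration, no single condition of the remaining forcing can force $\Phi(\alpha,m)$ for a fixed $m$ and $\kappa$ many $\alpha$. Otherwise we could decide the sets $\dot X_n$ along a decreasing sequence below this condition, and obtain a counterexample to $(\star)$ in that earlier model.

\textbf{Case 1.} Let $\xi=\eta+1$, with the last iterand $\mathbb{E}(\sigma,F)$ chosen for a rate $R$. Work in the extension by $\mathbb{P}_\eta$. There are $m$ and $\kappa$ many $\alpha$ such that some $q_\alpha\in\mathbb{E}(\sigma,F)$ forces $\Phi(\alpha,m)$.

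If $\kappa(R)\leq\kappa$, then the iterand has cardinality less than $\kappa$. So $\kappa$ many $q_\alpha$'s coincide, contrary to the observation.

If $\kappa(R)>\kappa$, then $\kappa$ many $q_\alpha$'s lie in one set $\mathbb{E}_{s,k}$. Let $C_n$ consist of all $c\in\cC_n$ such that some member of $\mathbb{E}_{s,k}$ forces $c\in\dot X_n$. By \eqref{eq:good}, $\nu_n(C_n)\leq6k\cdot g_R(k\delta_n)$, and this sequence of bounds is in $\Delta$. For $\kappa$ many $\alpha$ we have $c_\alpha(n)\in C_n$ for all $n\geq m$. This contradicts $(\star)$ at stage $\eta$.

\textbf{Case 2.} Let $\xi=\sup_{j\in\omega}\xi_j$ with $\xi_j<\xi$. For $\kappa$ many $\alpha$, some statement $\Phi(\alpha,m)$ is forced by a member of the generic filter. Supports are finite and $\kappa$ is regular and uncountable. So there are $j$ and $m$ such that, for $\kappa$ many $\alpha$, the statement $\Phi(\alpha,m)$ is forced by a member of the generic filter lying in $\mathbb{P}_{\xi_j}$. In the extension by $\mathbb{P}_{\xi_j}$, the trivial condition of the quotient forces all these statements. This again contradicts the observation.
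\end{proof}

\begin{thm}\label{non}
Assume CH. Let $\cR$ be a set of rates and let $\lambda$ be a function from $\cR$ to infinite cardinals with $\lambda(R)^\omega=\lambda(R)$. Assume that
$$Q\preceq\max(R_1,\ldots,R_n)\ \Longrightarrow\ \lambda(Q)\leq\max_j\lambda(R_j)$$
for all $Q,R_1,\ldots,R_n\in\cR$. Then some cardinal preserving forcing makes $\non(\cN_R)=\lambda(R)$ for all $R\in\cR$.
\end{thm}

\begin{proof}
After a preparatory step we define a countable support product and describe fusion in it. The last two steps give the lower and the upper bounds.

\textbf{Step 1. Preparation.}

We may assume that for every $Q\in\cR$ there is a rate $Q^*$ such that $Q\not\preceq Q^*$ and
\begin{equation}\label{eq:star}
R\in\cR\ \wedge\ \lambda(R)<\lambda(Q)\ \Longrightarrow\ R(d)\leq Q^*(d)\text{ for almost all }d.
\end{equation}

To see this, let $\mathcal{F}$ consist of all functions $\max(2,R_1,\ldots,R_n)$, where $n\geq0$, $R_j\in\cR$ and $\lambda(R_j)<\lambda(Q)$. Consider the pairs $(t,R)$, where $t$ is a finite nondecreasing sequence in $\omega\setminus\{0,1\}$ and $R\in\mathcal{F}$. Put $(t',R')\leq(t,R)$ if $t\subset t'$, $R\leq R'$, and $t'(d)\geq R(d)$ for all new $d$. This $\sigma$-centered forcing adds a rate $Q^*$ satisfying \eqref{eq:star}.

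Given $(t,R)$ and $k$, let $\tilde R$ be $t$ followed by the values $\max(R(d),\max t)$. Either $\tilde R$ is bounded, or it is a rate eventually equal to $R$, in which case $Q\not\preceq\tilde R$ by our assumption. In both cases $g_{\tilde R}^{(k)}(d)<g_Q(d)$ for some $d$. Extending $t$ to a long initial segment of $\tilde R$ forces the same inequality for $Q^*$. Hence $Q\not\preceq Q^*$.

The finite support product of these forcings, over all $Q\in\cR$, is c.c.c. and has cardinality at most $\omega_1$. So it preserves CH and the equalities $\lambda(R)^\omega=\lambda(R)$. We take its extension as the new ground model.

\textbf{Step 2. The forcing.}

Let $\Lambda$ be the union of pairwise disjoint sets $\Lambda_Q$, $Q\in\cR$, with $\card(\Lambda_Q)=\lambda(Q)$. The elements of $\Lambda\times\omega$ are called \emph{positions}. At a position $(\alpha,n)$ with $\alpha\in\Lambda_Q$ we use the objects $f_n,\cC_n,\nu_n$ of the rate $Q$. For $C\subset\cC_n$ let $\|C\|$ be the largest $k$ such that
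$$g_{Q^*}^{(k)}(f_n)<\nu_n(C),$$
or $0$ if there is no such $k$. By Lemma \ref{target}(c), $\limsup_n\|\cC_n\|=\infty$.

A condition $p\in\mathbb{P}$ has a countable support $\mathrm{supp}(p)\subset\Lambda$. It assigns to each $\alpha\in\mathrm{supp}(p)$ and $n\in\omega$ a nonempty set $p(\alpha,n)\subset\cC_n$, in such a way that $\limsup_n\|p(\alpha,n)\|=\infty$. A stronger condition has a larger support and smaller sets. For $\alpha\in\Lambda_Q$ the generic filter determines a $\tau_Q$-slalom $c_\alpha$. By CH and the $\Delta$-system lemma, $\mathbb{P}$ is $\omega_2$-c.c.

If $\eta$ chooses an element of $p(a)$ at each of finitely many positions $a$, then $p\wedge\eta$ denotes the condition obtained by replacing those sets with $\{\eta(a)\}$. For a fixed finite set of positions, the conditions $p\wedge\eta$ are predense below $p$.

\textbf{Step 3. Fusion.}

Starting from any condition $p_0$ with nonempty support, we construct $p_0\geq p_1\geq\ldots$ and distinct positions $a_j=(\alpha_j,n_j)$. The coordinate $\alpha_j\in\mathrm{supp}(p_j)$ is supplied by a bookkeeping which lists every element of $\bigcup_j\mathrm{supp}(p_j)$ infinitely often.

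At stage $j$, knowing $\alpha_j$, we may choose any number $N_j\geq j$. We pick $n_j$ so that $a_j$ is new and $\|p_j(a_j)\|\geq N_j$. Then we may choose any name $\dot x_j$ for an element of the ground model. We go through all $\eta\in\prod_{l\leq j}p_j(a_l)$ in turn. For each of them we impose $\eta$ on the current condition, strengthen the result to decide $\dot x_j$, and restore the sets $p_j(a_l)$ at the positions $a_0,\ldots,a_j$. The final outcome is $p_{j+1}$.

Let $q(a)$ be the eventual value of $p_j(a)$. Then $q(a_j)=p_j(a_j)$, so $q$ is a condition and $q\leq p_0$. For each $\eta\in\prod_{l\leq j}q(a_l)$ the condition $q\wedge\eta$ decides $\dot x_j$. In particular, $q$ leaves only finitely many possible values for each $\dot x_j$. Hence $\mathbb{P}$ preserves $\omega_1$, and so it preserves all cardinals.

\textbf{Step 4. The lower bounds.}

Fix $Q\in\cR$. By Lemma \ref{scheme} it suffices to show that $\non(\cI_{\tau_Q})\geq\lambda(Q)$. We may assume that $\lambda(Q)>\omega_1$. Consider fewer than $\lambda(Q)$ names for points of $Z^{\tau_Q}$. By the $\omega_2$-c.c., we may take them to depend only on the coordinates in a set $B\subset\Lambda$ with $\card(B)<\lambda(Q)$. Choose $\alpha\in\Lambda_Q\setminus B$.

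Let $\dot w$ be one of these names and let $p$ be a condition with $\alpha\in\mathrm{supp}(p)$. There are arbitrarily large $n$ with $\|p(\alpha,n)\|\geq2$, and for them $\nu_n(p(\alpha,n))>4f_n$. Strengthen $p$ on $B$ to decide $\dot w(n)$. By Lemma \ref{target}(a), some $c\in p(\alpha,n)$ contains the decided value, and we can shrink $p(\alpha,n)$ to $\{c\}$. By density, all the given points belong to $[c_\alpha]$.

\textbf{Step 5. The upper bounds.}

Fix $R\in\cR$ and a ground model $R$-scheme $\sigma=(e_i,r_i)_i$. By Theorem \ref{control} it suffices to show that $\non(\cI_\sigma)\leq\lambda(R)$. Put
$$\Lambda_0=\bigcup\{\Lambda_Q:\lambda(Q)\leq\lambda(R)\}.$$
Since $\card(\cR)\leq\omega_1$, we have $\card(\Lambda_0)=\lambda(R)$. Let $Y\subset Z^\sigma$ consist of the values of all continuous functions, coded in the ground model, at countable subsequences of $(c_\alpha)_{\alpha\in\Lambda_0}$ indexed by ground model sets. Then $\card(Y)\leq\lambda(R)^\omega=\lambda(R)$. We will show that $Y\notin\cI_\sigma$.

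Let $\dot S$ be a name for a $\sigma$-slalom and let $p_0$ be a condition. We run the fusion with the following choices. Put $k_j=\prod_{l<j}\card(p_j(a_l))$; this number is known as soon as $a_{j-1}$ has been picked. Choose $i_0<i_1<\ldots$ with $2^{e_{i_j}}\geq4k_j$, and let $\dot x_j=\dot S\restriction i_{j+1}$. If $\alpha_j\in\Lambda_0$, put $N_j=j$. Otherwise $\alpha_j\in\Lambda_Q$ with $\lambda(R)<\lambda(Q)$. By \eqref{eq:star}, $g_R$ is bounded by a constant multiple of $g_{Q^*}$. So we can choose $N_j>j$ such that
\begin{equation}\label{eq:N}
6k_j\cdot g_R\left(k_j\cdot g_{Q^*}^{(j)}(d)\right)\leq g_{Q^*}^{(N_j)}(d)\quad\text{for all }d.
\end{equation}

Let $q$ be the resulting condition and let $I_j=[i_j,i_{j+1})$. For $c\in q(a_j)$ and $i\in I_j$, let $T^c(i)$ be the union of the values of $\dot S(i)$ decided by the conditions $q\wedge\eta$, where $\eta\in\prod_{l\leq j}q(a_l)$ and $\eta(a_j)=c$. Then $\card(T^c(i))\leq k_jr_i$. Moreover, $q$ forces that $\dot S(i)\subset T^c(i)$ for $c=c_{\alpha_j}(n_j)$. For each $j$ there are two possibilities.

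\textbf{Case 1.} If $\alpha_j\in\Lambda_0$, then for every $c\in q(a_j)$ choose $z_j^c\in\prod_{i\in I_j}Z_i^\sigma$ with $z_j^c(i)\notin T^c(i)$ for all $i\in I_j$. This is possible, since $k_j<2^{e_i}$.

\textbf{Case 2.} If $\alpha_j\in\Lambda_Q$ with $\lambda(R)<\lambda(Q)$, put $C=q(a_j)$ and $\delta=k_j\cdot g_{Q^*}^{(j)}(f_{n_j})$. By \eqref{eq:N}, $\nu_{n_j}(C)>6k_j\cdot g_R(\delta)$. Lemma \ref{key} gives $z_j\in\prod_{i\in I_j}Z_i^\sigma$ with $\nu_{n_j}(C_{z_j})>\delta$. Hence $C_{z_j}\neq\emptyset$ and $\|C_{z_j}\|\geq j$. Replace $q(a_j)$ with $C_{z_j}$.

After all these replacements we have a condition $q'\leq q$, because the norm at $a_j$ is still at least $j$. Let $\dot z$ be equal to zero below $i_0$. On $I_j$, let it be $z_j^c$ for $c=c_{\alpha_j}(n_j)$ in Case 1, and $z_j$ in Case 2. Then $q'$ forces that $\dot z\in Y$ and that $\dot z(i)\notin\dot S(i)$ for all $i\geq i_0$. Thus $Y\notin\cI_\sigma$.
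\end{proof}

\begin{corollary}\label{criterion}
For any rates $Q$ and $R$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $Q\preceq R$;
\item $\cov(\cN_R)\leq\cov(\cN_Q)$ in every forcing extension;
\item $\non(\cN_Q)\leq\non(\cN_R)$ in every forcing extension.
\end{enumerate}
\end{corollary}

\begin{proof}
The relation $\preceq$ is absolute, so (a) implies (b) and (c) by Theorem \ref{zfc}. Suppose that $Q\not\preceq R$. To refute (b), apply Theorem \ref{cov} with $\kappa(Q)=\omega_1$ and $\kappa(R)=\omega_2$. To refute (c), force CH and apply Theorem \ref{non} with $\lambda(Q)=\omega_2$ and $\lambda(R)=\omega_1$.
\end{proof}

\section{Microscopic sets and some of their generalizations}
\label{sec:examples}

For a nonincreasing summable sequence $s$ of positive reals put
$$R_s(d)=\min\Big\{r\geq2:\sum_{n>r}s_n\leq2^{-d}\Big\}.$$
For a gauge $h$ and large $d$, choose $\delta_d>0$ with $\delta_d/h(\delta_d)=2^{-d}$ and put $R_h(d)=\lceil1/h(\delta_d)\rceil$. For the remaining $d$ put $R_h(d)=2$. Both $R_s$ and $R_h$ are rates.

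\begin{proposition}\label{rates}
The ideal $\cD(s)$ has rate $R_s$, and the ideal $\cN(\cH^h)$ has rate $R_h$.
\end{proposition}

\begin{proof}
\textbf{The upper inclusions.}

Let $X\in\cD(s)$. For each $k\in\omega$ cover $X$ by intervals of lengths at most $s_{2^{k+1}n}$, $n\geq1$, and give the $n$-th of them the index $2^k(2n-1)$. We obtain $X\subset\limsup_mJ_m$ with $|J_m|\leq s_m$. So $X\in\cN_{R_s}$.

Let $X\in\cN(\cH^h)$. Then $X\subset\limsup_nJ_n$ for some intervals of nonincreasing positive lengths with $\sum_nh(|J_n|)\leq1$. At most $R_h(d)$ of them have length at least $\delta_d$, and the other ones satisfy $|J_n|\leq2^{-d}h(|J_n|)$. So $X\in\cN_{R_h}$.

\textbf{The lower inclusions.}

Let $R$ be $R_s$ or $R_h$, and put $R_0(d)=\max(2,\lfloor R(d/4)^{1/3}\rfloor)$. By \eqref{eq:robust}, $R\preceq R_0$. Let $X\in\cN_{R_0}$ and apply Lemma \ref{levels} to $R_0$ and $\varphi(d)=2d$. Put $d_i=\lfloor D_i/2\rfloor$ and $\rho_i=R_0(2D_i)$. For large $i$ we have
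$$2^i\leq\rho_i,\qquad n_i\leq2\rho_i,\qquad\rho_i^3\leq R(d_i).$$

Suppose that $R=R_h$. We have $h(x)\leq h(\delta_d)+2^dx$ for all $x$. So the values of $h$ at the lengths of the intervals forming $U_i$ add up to at most
$$n_ih(\delta_{d_i})+2^{d_i+1-D_i}\leq4\rho_i^{-2}+2^{1-D_i/2}.$$
These numbers are summable, and hence $\cH^h(X)=0$.

Suppose that $R=R_s$. Fix $k\geq1$ and put $q=k2^{i+1}$. For large $i$ we have $q(n_i+1)\leq\rho_i^3\leq R_s(d_i)$ and $q\leq2kD_i$. Therefore
\begin{equation}\label{eq:tail}
\sum_{n>n_i}s_{qn}\geq\frac1q\sum_{m\geq R_s(d_i)}s_m>\frac{2^{-d_i}}{q}\geq2^{1-D_i}.
\end{equation}
Lay closed intervals of lengths $s_q,s_{2q},\ldots$ end to end along the first interval of $U_i$ until it is covered, then along the second one, and so on. If this process never ended, then all but fewer than $n_i$ of the pieces would fit into the closures of the intervals of $U_i$. This contradicts \eqref{eq:tail}. So $U_i$ gets covered. Give the piece of length $s_{qn}$ the index $2^i(2n-1)$. Doing this for all large $i$, we cover $X$ by intervals $J_m$ with $|J_m|\leq s_{km}$. Hence $X\in\cD(s)$.
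\end{proof}

\begin{remark}\label{all}
Every rate $R$ is equivalent to some $R_s$. Indeed, let $s_n=2^{-d}/R(d)$, where $d$ is least with $R(d)\geq n$. Then $R_s(d)\leq R(d)\leq2R_s(d+2)$. Consequently, $\cN_R$ contains $\mathcal{S}$ and a comeager set. Also, $\non(\cN_R)$ is the uniformity of a $\sigma$-ideal, so it has uncountable cofinality. Under GCH, the hypotheses on $\lambda$ in Theorem \ref{non} are therefore necessary as well as sufficient.
\end{remark}

\begin{proposition}\label{table}
The families in the table from the Introduction have the rates stated there.
\end{proposition}

\begin{proof}
We use Proposition \ref{rates} and \eqref{eq:robust}. For $s_n=2^{-n}$ we have $R_s(d)=\max(2,d)$, so $\cM$ has rate $d$. Using the indices $n^2-1$, we see that $\cD((2^{-n^2})_n)\subset\cM'\subset\cM$. The first of these ideals has rate $\sqrt d$, which is equivalent to $d$.

Next,
$$\cD\left((2^{-\log^2(n+1)})_n\right)\subset\cM_{\ln}\subset\cD\left((n^{-2})_n\right).$$
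The last ideal has rate $2^d$. The first one has a rate $R$ with $R(d)\geq2^{\sqrt d}-2$, so that $R^{[2]}(d)\geq2^d$ for large $d$.

We also have $\cD((2^{-n!})_n)\subset\Pico\subset\Nano$, and the first of these families has a rate which is eventually at least $\sqrt{\log d}$. Given $X\in\Nano$, take for each $k\in\omega$ a cover $(J_n^k)_{n\in\omega}$ with $|J_n^k|\leq2^{-2^{n+k}}$. List all these intervals according to $n+k$. At most $(t+1)^2$ of them have $n+k\leq t$, and for large $t$ the other ones have total length at most $2^{-2^t}$. So $X\in\cN_R$ for $R(d)=(\lceil\log d\rceil+1)^2$. Thus $\Nano$ and $\Pico$ have rate $\log d$.

Finally, for the gauges equal near zero to $(\log\frac1x)^{-p}$, $x^\alpha$ and $x\log\frac1x$, the rate $R_h(d)$ is of order $d^p$, $2^{d\alpha/(1-\alpha)}$ and $2^{2^d-d}$, respectively. The first is equivalent to $d$ and the other two to $2^d$.
\end{proof}

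We can now describe $\cov(\cM)$ and $\non(\cM)$ without any reference to intervals. Cardinals of the following kind are studied, for instance, in \cite{MN}.

\begin{thm}\label{ed}
Let $P=\prod_{n\geq1}\{0,\ldots,2^n-1\}$. Then $\cov(\cM)$ is the least cardinality of a set $F\subset P$ such that every $z\in P$ agrees infinitely often with some member of $F$. Dually, $\non(\cM)$ is the least cardinality of a set $F\subset P$ such that every $y\in P$ is eventually different from some member of $F$.
\end{thm}

\begin{proof}
Let $\mathcal{E}$ consist of all subsets of the sets
$$\{z\in P:z(n)=y(n)\text{ for infinitely many }n\},\qquad y\in P.$$
The two cardinals in the statement are $\cov(\mathcal{E})$ and $\non(\mathcal{E})$.

Divide $[-n,n)$ into $2^n$ equal intervals and define $f\colon\mathbb{R}\to P$ as in Lemma \ref{scheme}. Preimages of members of $\mathcal{E}$ are in $\cN_R$ for $R(d)=2d+2$. By Theorem \ref{zfc}, $\cov(\cM)\leq\cov(\mathcal{E})$ and $\non(\mathcal{E})\leq\non(\cM)$.

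Conversely, let $R(d)=\max(2,\lfloor\sqrt d\rfloor)$ and let $\sigma=(e_i,r_i)_i$ be an $R$-scheme. Divide the positive integers into consecutive blocks $I_i$ of sizes $r_i$. For large $i$ we have $\max I_i\leq\sqrt{e_i}$, so $\prod_{n\in I_i}\{0,\ldots,2^n-1\}$ can be identified with a subset of $Z_i^\sigma$. This defines a map $f'\colon P\to Z^\sigma$, with finitely many coordinates fixed arbitrarily.

Given a $\sigma$-slalom $S$, choose $y\in P$ which agrees at the $p$-th point of $I_i$ with the $p$-th element of $S(i)$, whenever that element exists and lies in the above subset. If $f'(z)\in[S]$, then $z$ and $y$ agree infinitely often. So $\cov(\mathcal{E})\leq\cov(\cI_\sigma)$ and $\non(\cI_\sigma)\leq\non(\mathcal{E})$. Since $\cM$ has rate $R$, Theorems \ref{control} and \ref{zfc} give the remaining inequalities.
\end{proof}

\begin{corollary}\label{poly}
For a rate $R$ the following are equivalent:
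\begin{enumerate}[\rm(a)]
\item $\cov(\cN_R)=\cov(\cM)$ in every forcing extension;
\item $\non(\cN_R)=\non(\cM)$ in every forcing extension;
\item $d^{1/k}\leq R(d)\leq d^k$ for some $k\geq 1$ and almost all $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary \ref{criterion}, each of (a) and (b) says that $R$ is equivalent to the rate $d$. By \eqref{eq:robust}, this follows from (c).

Conversely, suppose that $R$ is equivalent to $d$. The iterates of $d\mapsto d^2$ are polynomials, so $R$ is polynomially bounded. Moreover, for some $k$ we have $d\leq R^{[k]}(d)$ for all $d\geq1$. Given $d$, put $t=R(d)$ and $d'=\lfloor d/t^k\rfloor$. If $d'\geq1$, then the first $k$ iterates of $g_R$ at $d'$ do not exceed $d$, so $d'\leq R^{[k]}(d')\leq t^k$. In any case $d\leq t^{2k+1}$.
\end{proof}

\begin{corollary}\label{chains}
Each of the chains \eqref{eq:chain1} and \eqref{eq:chain2} is consistent with ZFC. Over a model of GCH, the three middle terms can be given any increasing regular values above $\omega_1$ in \eqref{eq:chain1}, and any increasing values of uncountable cofinality above $\omega_1$ in \eqref{eq:chain2}.
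\end{corollary}

\begin{proof}
Consider the rates $\log\log d$, $\log d$, $d$, $2^d$ and $\mathrm{tow}(d)$, where $\mathrm{tow}(d)$ is the tower of twos of height $d$. For the first four of them, the iterates of $g_R$ are bounded by functions of the form $d(\log\log d)^k$, by functions of the form $d(\log d)^k$, by polynomials, and by towers of fixed height, respectively. Hence the five rates are strictly increasing with respect to $\preceq$. They are also eventually increasing pointwise. So every decreasing assignment satisfies the hypothesis of Theorem \ref{cov}, and every increasing one satisfies the corresponding hypothesis of Theorem \ref{non}.

It remains to compare the two extreme rates with the classical ideals. By Remark \ref{all}, $\mathcal{S}\subset\cN_R\subset\cN$ for every $R$. Also, $\cN_R$ is translation invariant and contains a comeager set $G$. If $A$ is not meager, then the sets $G-a$, $a\in A$, cover $\mathbb{R}$. Therefore
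$$\cov(\cN)\leq\cov(\cN_R)\leq\non(\mathrm{Meager}),\qquad\non(\mathcal{S})\leq\non(\cN_R)\leq\non(\cN).$$
Now apply Theorem \ref{zfc} and Proposition \ref{table}.
\end{proof}

\begin{remark}
Two questions remain open. We do not know whether the assignments of Theorems \ref{cov} and \ref{non} can always be realized in a single model. We also do not know which singular values can be prescribed in Theorem \ref{cov}.
\end{remark}

\end{document}
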